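# Exactness and breakdown of the resetting condition in biochemical systems with two-state toggling

Claude

*Autonomous unpublished manuscript*

## Abstract

Whether stochastic resetting speeds up a first passage is usually decided from the slope of the mean passage time at zero resetting rate. Barman, Das and Ali tested this local condition by simulation in three toggling systems: a population under intermittent killing, a bond cluster under intermittent load, and a regulated promoter. We determine analytically in which of these systems it is exact. For the promoter, we obtain the mean time under resetting in closed form and prove that it has a single minimum for all kinetic rates and both initial states. The condition is therefore necessary and sufficient, and every transition is continuous. The solution proves the observed re-entrance and non-monotonic fluctuations, and shows that four or more transitions can occur. In the other two systems the condition is not exact: it can declare resetting harmful when a finite rate is beneficial. For the bond cluster, the optimal rate can jump, and at the parameters previously simulated the benefit of resetting is lost again at strong bias.

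## Introduction

Many events in cells and populations are timed by the first arrival of a fluctuating number at a target value. The resulting first passage time (FPT) can often be shortened by occasionally returning the system to its starting point [1]. With a single dynamical state, weak Poisson resetting helps if the squared coefficient of variation $CV^2$ of the FPT exceeds one [2].

When the kinetics toggles between two states $\sigma=\pm$ that resetting leaves unchanged, there are two mean FPTs $\tau_\sigma(r)$, one for each initial state. Here $r$ is the resetting rate. Barman, Nandi and Das [3] showed that

$$
\tau_\sigma'(0)=\big(\langle T\rangle^{\sigma\sigma}\big)^2+\langle T\rangle^{\bar\sigma\sigma}\big(\langle T\rangle^{\sigma\bar\sigma}+\langle T\rangle^{\sigma\sigma}+\langle T\rangle^{\bar\sigma\bar\sigma}\big)-\tfrac12\big(\langle T^2\rangle^{\sigma\sigma}+\langle T^2\rangle^{\bar\sigma\sigma}\big). \tag{1}
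$$

Here $\bar\sigma=-\sigma$ and $\langle T^j\rangle^{\sigma'\sigma}=\int_0^\infty jt^{j-1}Q_0^{\sigma'\sigma}(t)\,dt$. The quantity $Q_0^{\sigma'\sigma}(t)$ is the probability, starting in $\sigma$ and without resetting, of surviving to time $t$ and being in $\sigma'$.

The zeros of Eq. (1) locate the points where the optimal rate $r_*^\sigma$ vanishes *continuously*. Barman, Das and Ali [4] applied this condition to three chemical models. Their simulations showed a non-monotonic $CV^2$ and a benefit from resetting at weak and strong bias only. They concluded that Eq. (1) exactly separates useful from harmful resetting, and left exact calculations open.

A slope at $r=0$, however, cannot exclude a deeper minimum elsewhere. Discontinuous transitions of optimal rates are known for Lévy flights [5], two absorbing boundaries [6,7] and intermittent potentials [8]. To our knowledge, neither their presence nor their absence has been established for the models of [4].

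We study the same three systems: (A) population extinction, (B) membrane detachment and (C) mRNA threshold crossing. Our main result is that the rule

> some resetting rate lowers the mean FPT if and only if $\tau_\sigma'(0)<0$

holds for all parameters and both initial states in model (C), and fails in each of (A) and (B). The Methods section collects two tools. The Models and Results section treats the systems in turn. All results are analytical.

## Methods

### Notation

The switch $-\to+$ has rate $a=k_{on}>0$, and the reverse switch has rate $b=k_{off}\ge0$. Put $\lambda=a+b$, $\pi_+=a/\lambda$ and $\pi_-=b/\lambda$. As in [3], a reset restores the initial number and preserves $\sigma$.

We call resetting *useful* if $\tau_\sigma(r)<\tau_\sigma(0)$ for some $r>0$, and *harmful* if $\tau_\sigma(r)>\tau_\sigma(0)$ for every $r>0$. Symbols introduced for one model are local to its subsection.

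### Method 1: Mean FPT when the target is reached only in the "+" state

Let $f_\sigma(r)=\langle e^{-rT}\rangle_\sigma$ without resetting, and let $\bar f=\pi_+f_++\pi_-f_-$. Then, for $r>0$,

$$
\tau_+=\frac{1-f_+}{r\bar f},\qquad \tau_-=\frac1a+\frac{1-(1+r/a)f_-}{r\bar f}. \tag{2}
$$

This follows from the renewal approach of [3,9]. Let $M_{\sigma\sigma'}=\int_0^\infty e^{-rt}Q_0^{\sigma'\sigma}(t)\,dt$. Conditioning on the first reset gives $\tau=M(\mathbf 1+r\tau)$. The row sums of $rM$ are $1-f_\sigma<1$, so $\tau$ is finite.

Let $\Omega$ be the generator of the toggling, and set $c=(r-\Omega)^{-1}(\mathbf1+r\tau)$. The strong Markov property at $T$ gives $M=(I-\Phi)(r-\Omega)^{-1}$, where $\Phi_{\sigma+}=f_\sigma$ and $\Phi_{\sigma-}=0$. Hence

$$
\tau=c-c_+f,\qquad -\Omega c=\mathbf1-rc_+f .
$$

Averaging the second relation with $\pi$ gives $c_+=1/(r\bar f)$. Its "−" component is $a(c_--c_+)=1-rc_+f_-$. Substitution into the first relation gives Eq. (2).

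### Method 2: A geometric test for convexity

We use standard facts about Wronskians from the theory of total positivity [10]. For smooth functions of $s>0$, let $[f,g]=fg'-f'g$, and let $W(f,g,v)$ be the $3\times3$ Wronskian. At each $s$, represent a positive function $f$ by the point

$$
P(f)=(f'/f,\ f''/f).
$$

Suppose $f,g>0$ and $[f,g]>0$. Then $P(f)$ lies to the left of $P(g)$, and $\theta=g/f$ has a positive derivative. Direct calculation gives four facts.

* **(M1)** $P(f+g)$ lies strictly inside the segment $P(f)P(g)$. This segment has slope $\kappa(f,g)=[f,g]'/[f,g]$.
* **(M2)** $W(f,g,v)=f^3\theta'^3\,d^2(v/f)/d\theta^2$. Thus $W\ge0$ everywhere means that $v/f$ is convex in $\theta$.
* **(M3)** For positive $v$, $W(f,g,v)\ge0$ means that $P(v)$ lies on or above the line $P(f)P(g)$.
* **(M4)** At a zero of $v$, $W(f,g,v)=[f,g]\,\big(v''-\kappa(f,g)v'\big)$.

A sequence of positive functions is a *convex chain* if, at every $s$, its points have strictly increasing abscissae and strictly increasing successive slopes.

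## Models and Results

### (A) Extinction under intermittent killing: a benefit that the condition misses

A population of size $n$ grows at rate $nk_b$ in both states. It loses individuals at rate $nk_d$ in the "+" state only. It starts from, and is reset to, $n_0$, and the target is $n=0$. We choose units with $k_b=1$.

**Result 1.** *For every $n_0\ge2$ there are switching rates $a,b$ such that, for all sufficiently large $k_d$, $\tau_+'(0)>0$ and yet resetting is useful from the "+" state.*

**Expansion at strong bias.** Put $z=1/k_d$, $t=a+r$ and $H_n=\sum_{j=1}^n1/j$. Define

$$
(\mathcal Bq)_n=n(q_{n+1}-q_n),\qquad (\mathcal Iq)_n=\sum_{j=1}^n\frac{q_j}{j},\qquad (\mathcal R_tq)_n=\int_0^\infty e^{-tx}\,\mathbb E_n[q_{Y_x}]\,dx,
$$

where $Y_x$ is the pure birth process.

Let $q_n=(1-f_+)/r$ for initial size $n$, with $q_0=0$. The corresponding quantity for the "−" state is $1/t+a\mathcal R_tq$. Dividing the "+" backward equation by $nk_d$ and summing over $n$ gives

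$$
q=z\,\mathcal I\big[1+b/t+(\mathcal B-r-b+ab\mathcal R_t)q\big]. \tag{3}
$$

Also, $\bar f=\pi_+[1+b/t-r(q+b\mathcal R_tq)]$.

Fix $0<\alpha<\min(1,a)$ and use the norm $\sup_n|q_n|/n^\alpha$. The operator $\mathcal I$ is bounded. So is $\mathcal{IB}$, because $(\mathcal{IB}q)_n=q_{n+1}-q_1$. Jensen's inequality gives $\mathbb E_nY_x^\alpha\le n^\alpha e^{\alpha x}$, so $\mathcal R_t$ is bounded and analytic for $\operatorname{Re}t>\alpha$.

For small $z$, Eq. (3) is therefore solved by a convergent Neumann series. The series is analytic in $r$ on any fixed bounded interval, including at $r=0$. Inserting its first two terms in Eq. (2) gives, with $n=n_0$,

$$
\pi_+\tau_+(r)=zH_n+z^2J(r)+O(z^3), \tag{4}
$$

$$
J=\big(\mathcal I(\mathcal B-r-b+ab\mathcal R_t)H\big)_n+rH_n\big(H+b\mathcal R_tH\big)_n .
$$

The error estimate also holds for the $r$-derivative.

Let $\delta_j(t)=(\mathcal R_tH)_{j+1}-(\mathcal R_tH)_j$. The resolvent identity $t(\mathcal R_tH)_n=H_n+n\delta_n$ and a summation by parts give

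$$
J(r)=\text{const}+r\big[H_n^2-(\mathcal IH)_n\big]+bK(a+r), \tag{5}
$$

where

$$
K(t)=nH_n\delta_n(t)\,[1-a\Lambda(t)],\qquad \Lambda(t)=\frac{\sum_{j=1}^{n-1}H_j\delta_j(t)}{nH_n\delta_n(t)} .
$$

**The function $\Lambda$ decreases.** We have $H_j=\int_0^1(1-u^j)(1-u)^{-1}du$. One ancestor has generating function $v=pu/[1-(1-p)u]$ at time $x$, where $p=e^{-x}$. Changing variable from $u$ to $v$ gives

$$
\delta_j(t)=\int_0^\infty e^{-tx}E_j(x)\,dx,\qquad E_j(x)=\int_0^1\frac{v^j\,dv}{v+p(1-v)} .
$$

For $j<n$, the ratio $E_j/E_n$ is a weighted average of the decreasing function $v^{j-n}$. Increasing $x$ multiplies the weight by a strictly decreasing function of $v$, so this ratio strictly increases with $x$.

Thus $\Lambda(t)$ is the average of a strictly increasing function of $x$ under the weight $e^{-tx}E_n(x)$. Its derivative is minus the covariance of that function with $x$, so $\Lambda'<0$. Since $1/(j+1)\le E_j\le1/j$, the function $\Lambda$ lies between two positive constants, and $K(t)\to0$ as $t\to\infty$.

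**Choice of rates.** The equation $a\Lambda(a)=1$ has a smallest positive root $a_0$. For $a=a_0$ we have $K'(a)=-nH_n\delta_n(a)\,a\Lambda'(a)>0$. For $a$ slightly below $a_0$, we therefore have both $K(a)>0$ and $K'(a)>0$.

Fix such an $a$, and choose $r_1$ with $K(a+r_1)<K(a)$. The function $K$ does not depend on $b$. By Eq. (5), a large enough $b$ gives $J'(0)>0$ and $J(r_1)<J(0)$. Equation (4) then proves Result 1.

### (B) Detachment under intermittent load: a further, discontinuous transition

Out of $\overline N$ bonds, $N$ are attached. Attachment occurs at rate $g_N=\gamma(\overline N-N)$. Detachment occurs at rate $k_0N$ in the "−" state and $k_+/d_N$ in the "+" state, where $d_N=e^{-F/(Nf_d)}/N$. The initial and reset value is $N_0<\overline N$, the target is $N=0$, and $k_0>0$.

**Result 2.** *Start in the "−" state.*

*(i) If $\sum_{j=1}^{N_0}a/(a+g_j+jk_0)\ge1$, resetting is harmful for all sufficiently large $k_+$.*

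*(ii) Suppose that $F/f_d\le N_0+1$ and*

$$
\Gamma\equiv(a+\gamma)\Big(\sum_{j=1}^{N_0}\frac1{a+g_j}-\frac1a\Big)>1 .
$$

*Fix $1<c<\Gamma$. For every sufficiently small $k_0$ there is a $k_1$ such that $\tau_-'(0)>0$ for all $k_+\ge k_1$, while resetting is useful throughout $k_1\le k_+\le ck_1$. The benefit ends at a finite $k_+$, through a jump of $r_*^-$ to zero.*

The simulations of [4] used $a=20$, $\gamma=1$, $N_0=3$, $\overline N=10$, $F/f_d=3.5$ and $k_0=0.2$. The sum in (i) then exceeds 2. The useful region observed there at high $k_+$ must therefore close again.

With the same values and small $k_0$, part (ii) applies with $\Gamma\approx1.20$. In general $\Gamma\to N_0-1$ as $a\to\infty$, so Eq. (1) can misplace the boundary by an arbitrarily large factor.

**Proof of (i).** Put $z=1/k_+$ and $t=a+r$. Multiply the "+" backward equations for the mean times by $zd_N$. The resulting finite linear system is polynomial in $(z,k_0,r)$. At $z=0$, it forces the "+" times to vanish and leaves a strictly diagonally dominant "−" block. Its solution is therefore analytic near $z=0$, for all $k_0,r\ge0$.

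At $z=0$, the mean time $\tau^\infty(r)$ is that of the earlier of detachment and the first switch. In particular, $\tau_-\ge\tau^\infty$ for every $k_+$.

Let $\phi(t)$ be the Laplace transform of the detachment time under the "−" kinetics alone. Renewal gives $\tau^\infty=(1+r\tau^\infty)(1-\phi)/t$, that is,

$$
\frac1{\tau^\infty}=a+\frac{t\phi(t)}{1-\phi(t)} . \tag{6}
$$

Write $\phi=\prod_{j=1}^{N_0}\phi_j$, where $\phi_j$ refers to the passage $j\to j-1$. First-step analysis gives

$$
\phi_j=\frac{jk_0}{t+jk_0+g_j(1-\phi_{j+1})}. \tag{7}
$$

Since $\phi_{j+1}'\le0$, we have $-\phi_j'/\phi_j\ge1/(t+jk_0+g_j)$. Hence, for $t\ge a$,

$$
\frac{d}{dt}\ln\frac{t\phi}{1-\phi}<\frac1t\Big(1-\sum_{j=1}^{N_0}\frac t{t+jk_0+g_j}\Big)\le0 .
$$

So $\tau^\infty$ has a positive derivative at every $r\ge0$.

For small $z$, analyticity gives $\tau_-'>0$ on $[0,1]$ and $\tau_-(0)<\tau^\infty(1)$. For $r\ge1$, we have $\tau_-(r)\ge\tau^\infty(r)\ge\tau^\infty(1)$. This proves (i).

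**Proof of (ii).** Put $\eta=N_0!\,k_0^{N_0}/a^2$. Equations (6) and (7) give

$$
\tau^\infty=\frac1a-\eta\,[\psi(t)+O(k_0)],\qquad \psi(t)=\frac{t}{\prod_{j=1}^{N_0}(t+g_j)} .
$$

At $k_0=0$, the backward equations give the mean time from $(N,+)$ as $(z/\pi_+)\sum_{j\le N}d_j+O(z^2)$. At the first switch, the time since the last reset (or since the start) is exponential with rate $t$. The bond number has reached $j>N_0$ by then with probability

$$
p_j(t)=\prod_{i=N_0}^{j-1}\frac{g_i}{t+g_i}.
$$

Define $\chi=\sum_{j>N_0}d_jp_j$ and set $z=\pi_+\eta y$. Then

$$
\tau_-(r)=\frac1a+\eta\Big[y\sum_{j\le N_0}d_j+y\chi(t)-\psi(t)+O(k_0)\Big]. \tag{8}
$$

By analyticity, this holds uniformly for bounded $y$ and $r$, together with its $r$-derivative.

The quantities $-p_j'/p_j$ increase with $j$. The weights $d_j$ decrease for $j\ge N_0+1\ge F/f_d$. Also, $\sum_jp_j=\gamma(\overline N-N_0)/(t+\gamma)$, since this sum is the mean number of new bonds. Chebyshev's sum inequality therefore gives

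$$
-\frac{\chi'}{\chi}\le-\frac{\sum_jp_j'}{\sum_jp_j}=\frac1{t+\gamma}.
$$

Put $y_1=\psi'(a)/\chi'(a)$ and $y_2=\psi(a)/\chi(a)$. The last inequality shows that $y_1/y_2\ge\Gamma$. We can thus choose $y_0$ with $y_2<y_0<cy_0<y_1$. This choice has two consequences.

* There is a $\delta>0$ such that $y\chi'-\psi'$ has a positive lower bound for $0\le y\le cy_0$ and $a\le t\le a+\delta$.
* Since $\chi(\infty)=0$, there is a $t_1$ with $y_0[\chi(a)-\chi(t_1)]>\psi(a)$. For every $y\ge y_0$, the function $y\chi-\psi$ is then lower at $t_1$ than at $a$, by a uniform margin.

For small $k_0$, Eq. (8) transfers both properties to $\tau_-$, with $k_1=1/(\pi_+\eta cy_0)$.

Finally, $\Gamma>1$ implies the hypothesis of (i) for small $k_0$, so the useful region is bounded above. For $k_+\ge k_1$, every beneficial rate exceeds $\delta$. The optimal rate therefore cannot vanish continuously at the upper end of that region. This proves (ii).

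### (C) Threshold crossing with a regulated promoter: the condition is exact

Transcripts are produced at rate $k=k_m>0$ in the "+" state. Each decays at rate $\gamma>0$ in both states. The count starts from, and is reset to, $m$, and the target is $X$. We assume $X-m\ge2$ and treat the elementary case $X-m=1$ below. Set $\epsilon=0$ for a "+" start and $\epsilon=1$ for a "−" start.

**Result 3.** *For all rates and either initial state, there is a finite $r_*^\sigma\ge0$ such that $\tau_\sigma'<0$ for $r<r_*^\sigma$ and $\tau_\sigma'>0$ for $r>r_*^\sigma$. Resetting is useful if Eq. (1) is negative and harmful otherwise. The optimal rate depends continuously on the kinetic rates.*

**Exact solution.** Define

$$
\rho(s)=\frac a{s+a},\qquad w(s)=s+b-b\rho(s)=\frac{s(s+\lambda)}{s+a},\qquad(\mathcal Sv)(s)=\frac{w(s)}k\,v(s+\gamma).
$$

Let $c_j=\mathcal S^j1=k^{-j}\prod_{i=0}^{j-1}w(s+i\gamma)$, and set

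$$
h_n=(1+\mathcal S)^n1=\sum_j\binom njc_j,\qquad u_n=(1+\mathcal S)^n\rho=\sum_j\binom njc_j\,\rho(s+j\gamma).
$$

Use Pascal's rule and $n\big[\binom nj-\binom{n-1}j\big]=j\binom nj$. Term by term, these functions satisfy the backward equations

$$
\begin{aligned}
sh_n&=k(h_{n+1}-h_n)-\gamma n(h_n-h_{n-1})+b(u_n-h_n),\\
su_n&=-\gamma n(u_n-u_{n-1})+a(h_n-u_n).
\end{aligned} \tag{9}
$$

The level $X$ is entered only in the "+" state, so

$$
f_+=h_m/h_X,\qquad f_-=u_m/h_X. \tag{10}
$$

Without resetting, the model is an infinite-server queue with renewal arrivals [11], and Eq. (10) is a form of the classical Palm–Takács overflow solution [12]. Our contribution is its analysis under resetting.

Put $z=1/k$ and $\Pi_j(r)=\prod_{i=1}^jw(r+i\gamma)$, with $\Pi_0=1$. Insert Eq. (10) in Eq. (2) and use $\pi_++\pi_-\rho(s)=\pi_+w(s)/s$. This gives

$$
\boxed{\ \tau_\sigma(r)=\frac\epsilon a+\frac\lambda a\,
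\frac{\displaystyle\sum_{j=1}^X\Big[\binom Xj-\binom mj+\epsilon\binom mj\frac{j\gamma}{r+a+j\gamma}\Big]z^j\,\Pi_{j-1}(r)}
{\displaystyle1+r\sum_{j=1}^m\binom mj\frac{z^j\,\Pi_j(r)}{r+j\gamma}}\ } \tag{11}
$$

Thus $\tau_\sigma$ is rational in $r$ and grows as $r^{X-m-1}$ at large $r$.

We also need a second form. Let $\bar h_n=\pi_+h_n+\pi_-u_n$. At $s=r$, Eq. (9) gives

$$
r\bar h_m=\pi_+k(h_{m+1}-h_m)-\gamma m(\bar h_m-\bar h_{m-1}),\qquad (r+a)u_m=ah_m-\gamma m(u_m-u_{m-1}).
$$

Substitute these in Eq. (2), and use $h_{n+1}-h_n=\mathcal Sh_n$ and $u_{n+1}-u_n=\mathcal Su_n$. The common factor $w(r)/k$ cancels, leaving

$$
\tau_\sigma(r)-\frac\epsilon a=\left.\frac{\sum_{n=m}^{X-1}h_n+\epsilon(\gamma m/a)\,u_{m-1}}{\pi_+kh_m-\gamma m\,\bar h_{m-1}}\right|_{s=r+\gamma}. \tag{12}
$$

Terms with index $m-1$ are absent when $m=0$. The denominator equals $kr\bar h_m(r)/w(r)$, which is positive for $r\ge0$.

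We now show that Eq. (12) is a convex function divided by a concave one, in the variable $\theta=h_{m+1}/h_m$.

**Step 1: a convex chain.** For every $n$, the sequence

$$
h_0,\dots,h_n,\ \mathcal Sh_n,\ \mathcal S^2h_n,\dots \tag{13}
$$

is a convex chain.

For $n=0$ this is the sequence $c_j$. Its abscissae $c_j'/c_j$ increase with $j$, because $w'>0$. Since $[c_j,c_{j+1}]=c_j^2\,w'(s+j\gamma)/k$, its slopes are

$$
\kappa(c_j,c_{j+1})=2\frac{c_j'}{c_j}+\frac{w''}{w'}(s+j\gamma).
$$

These increase too, because $w'=1+ab/(s+a)^2$ is log-convex.

Passing from $n$ to $n+1$ replaces each term after $h_n$ by its sum with the preceding term. By (M1), this selects one interior point from each subsequent edge of a convex polygonal graph. The new points again form a convex chain.

Every vertex of a convex chain lies on or above the line through any of its edges. By (M2) and (M3), each $h_n/h_m$ is therefore convex in $\theta$.

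**Step 2: the operator $1+\mathcal S$ preserves convexity.** We claim that for any smooth $v$,

$$
W(h_n,h_{n+1},v)\ge0\ \text{on }(0,\infty)\quad\Longrightarrow\quad W\big(h_{n+1},h_{n+2},(1+\mathcal S)v\big)\ge0\ \text{on }(0,\infty). \tag{14}
$$

Fix $s$. Subtract from $v$ the linear combination of $h_n$ and $h_{n+1}$ that agrees with it at $s$ and $s+\gamma$. This changes neither Wronskian.

Now $v$ vanishes at both points, and by (M2) it is nonpositive between them. Hence, at $s$,

$$
v=\mathcal Sv=0,\qquad v'\le0\le(\mathcal Sv)' .
$$

Moreover, $W(\mathcal Sh_n,\mathcal Sh_{n+1},\mathcal Sv)(s)=(w/k)^3\,W(h_n,h_{n+1},v)(s+\gamma)\ge0$. Applying (M4) to both Wronskians gives

$$
v''\ge\kappa_0v',\qquad(\mathcal Sv)''\ge\kappa_1(\mathcal Sv)',
$$

where $\kappa_0=\kappa(h_n,\mathcal Sh_n)$ and $\kappa_1=\kappa(\mathcal Sh_n,\mathcal S^2h_n)$. These are the slopes of two consecutive edges of the chain (13).

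The slope $\kappa=\kappa(h_{n+1},h_{n+2})=\kappa(h_{n+1},\mathcal Sh_{n+1})$ belongs to a chord joining interior points of those two edges. Thus $\kappa_0<\kappa<\kappa_1$.

The signs of $v'$ and $(\mathcal Sv)'$ allow us to replace both $\kappa_0$ and $\kappa_1$ by $\kappa$. Adding the two inequalities and using (M4) proves Eq. (14).

**Step 3: the inactive state.** Since $w=s+b-b\rho$, we have $W(1,w,\rho)=\rho''>0$. So $P(\rho)$ lies above the line $P(h_0)P(h_1)$. It also lies to the left of $P(h_0)$, because $\rho'<0$. It therefore lies above the steeper line $P(h_1)P(h_2)$, which means $W(h_1,h_2,\rho)\ge0$.

For $m\ge1$, applying Eq. (14) $m-1$ times gives $W(h_m,h_{m+1},u_{m-1})\ge0$. Thus $u_{m-1}/h_m$ is also convex in $\theta$.

**Step 4: uniqueness of the minimum.** Divide the numerator and denominator of Eq. (12) by $h_m$. The ratio becomes $U(\theta)/V(\theta)$, with $U$ positive and convex, and $V$ positive and concave. Also $d\theta/dr>0$.

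Suppose $\tau_\sigma'(r_0)\ge0$, and let $C_0$ be the value of $U/V$ there. The convex function $U-C_0V$ vanishes at that point with nonnegative slope. It cannot vanish on an interval, because $\tau_\sigma$ is a nonconstant rational function. Hence $\tau_\sigma(r)>\tau_\sigma(r_0)$ for every $r>r_0$.

Let $C$ be the value of $U/V$ at such an $r$. The convex function $U-CV$ is negative at $r_0$ and zero at $r$. Its slope at $r$ is therefore positive, so $\tau_\sigma'(r)>0$.

Since $\tau_\sigma\to\infty$, this proves the sign pattern in Result 3. The strict signs of $\tau_\sigma'$ at fixed points on either side of $r_*^\sigma$ persist under small changes of the rates, which gives continuity. Result 3 is proved.

If $X-m=1$ and $m\ge1$, Eq. (12) strictly decreases with $r$, because $h_{m-1}/h_m$ and $u_{m-1}/h_m$ are Laplace transforms of passage times. If $X=1$ and $m=0$, resetting has no effect. The sign of Eq. (1) gives the correct answer in these cases too.

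We can now determine how the fluctuations and the benefit of resetting depend on the bias.

**Result 4.** *Start in the "−" state, with $1\le m\le X-2$.*

*(i) Without resetting, $CV^2$ is a non-monotonic function of $k$.*

*(ii) Resetting is useful for all sufficiently small and all sufficiently large $k$. As $k\to\infty$,*

$$
r_*^-\sim\sqrt{\frac{2m\gamma k}{(X-m)(X-m-1)}} . \tag{15}
$$

*(iii) For any fixed $a,b,\gamma$ and all sufficiently large $X=2m$, resetting is harmful on an intermediate range of $k$.*

*(iv) Fix $b=3a$ with $a/\gamma$ sufficiently large. For all sufficiently large $X=2m$, there are at least four transitions as $k$ increases.*

**Proof of (i).** We have $CV^2-1=-(1/f_-)''/[(1/f_-)']^2$ at $s=0$. There, Eq. (10) gives

$$
(1/f_-)'=h_X'-u_m',\qquad(1/f_-)''=h_X''-u_m''-2u_m'(h_X'-u_m').
$$

These are polynomials in $z$ of degrees $X$ and $X+m$, and the second has a negative leading coefficient. So $CV^2\to1$ from above as $k\to0$.

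Expanding instead to first order in $z$ gives

$$
CV^2=1-\frac{2a}k\Big[X-\frac{ma}{a+\gamma}-\frac{\lambda m\gamma}{(a+\gamma)^2}\Big]+O(k^{-2}).
$$

Both limits equal one, and $CV^2$ is not constant. This proves (i). When the bracket is positive, $CV^2$ has both a maximum above one and a minimum below one.

**Proof of (ii).** Define

$$
G=\sum_{j=1}^m\binom mj\frac{z^j\Pi_j(0)}{j\gamma},\qquad\alpha_j=\sum_{i=1}^j\frac{w'(i\gamma)}{w(i\gamma)},\qquad\nu_j=\binom Xj-\binom mj\frac a{a+j\gamma}.
$$

By Eq. (11), $\tau_-'(0)=(\lambda/a)\,\Sigma$, where

$$
\Sigma=\sum_{j=1}^Xz^j\Pi_{j-1}(0)\Big[\nu_j(\alpha_{j-1}-G)-\binom mj\frac{j\gamma}{(a+j\gamma)^2}\Big]. \tag{16}
$$

By Result 3, **the sign of this explicit polynomial in $z$ gives the entire phase diagram.** Its lowest term is $-m\gamma z/(a+\gamma)^2$. Its highest term, of degree $X+m$, is also negative. Resetting is therefore useful at both extremes.

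Now put $d=X-m$ and $r=y\sqrt k$. For fixed $y>0$, Eq. (11) gives

$$
\pi_+k\Big(\tau_--\frac1a\Big)=d+\frac1{\sqrt k}\Big[\frac{m\gamma}y+\frac{d(d-1)}2\,y\Big]+O(k^{-1}).
$$

The bracket has a unique minimum. Compare its value there with its values at fixed nearby points on either side. By Result 3, the global minimizer lies between those points for large $k$. This proves Eq. (15).

**Proof of (iii).** Take $\gamma=1$, $X=2m$ and $k=X/\xi$. Then $\Pi_j(0)=j!\,B_j$, where

$$
B_j=\prod_{i=1}^j\frac{i+\lambda}{i+a}\ge1
$$

grows at most polynomially in $j$. Also, $\sum_{i\le j}(i+\lambda)^{-1}\le\alpha_j\le H_j$, where $H_j$ is the harmonic number.

As $X\to\infty$, the quantities $\binom Xjz^j$ and $\binom mjz^j$ converge to $\xi^j/j!$ and $(\xi/2)^j/j!$, and are bounded by these limits. Thus, for $\xi<2$,

$$
G\to G_\infty=\sum_{j\ge1}\frac{(\xi/2)^jB_j}j<\infty,\qquad z^j\Pi_{j-1}(0)\,\nu_j\to\mu_j=\frac{\xi^jB_{j-1}}j\Big(1-\frac{2^{-j}a}{a+j}\Big).
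$$

Choose $\xi=3/2$. Since $\alpha_j\to\infty$, the negative contributions to Eq. (16) are bounded uniformly in $X$. The positive contributions diverge, because $\mu_j\ge\xi^j/(2j)$. Hence $\Sigma>0$ for large $X$, which proves (iii).

**Proof of (iv).** For $\xi<1$, dominated convergence gives

$$
\Sigma\to\Sigma_\infty=\sum_{j\ge1}\mu_j(\alpha_{j-1}-G_\infty)-\sum_{j\ge1}\frac{(\xi/2)^jB_{j-1}}{(a+j)^2}.
$$

Set $b=3a$ and let $a\to\infty$. Then $B_j\uparrow4^j$ and $\alpha_j\to H_j$.

At $\xi=1/8$, use dominated convergence and the identity $\sum_jH_{j-1}x^j/j=\frac12\ln^2(1-x)$. They give $\Sigma_\infty\to\frac18\ln^2(3/2)>0$.

At $\xi=3/4$, each factor of $B_J$ is at least 3 for $J=\lfloor a/2\rfloor$. Hence $G_\infty\ge(9/8)^J/J$ grows exponentially with $a$. On the other hand, $\mu_{j+1}/\mu_j<0.9$ for $j\ge29a$ when $a\ge1$. The $\mu$-weighted mean of $\alpha_{j-1}\le j$ is therefore $O(a)$. So $\Sigma_\infty<0$ for large $a$.

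Combining these signs with (ii) and (iii) gives the following sequence, which proves (iv).

| $k/\gamma$ | small | $2X/3$ | $4X/3$ | $8X$ | large |
|---|---|---|---|---|---|
| Resetting | useful | harmful | useful | harmful | useful |

**The simulated case.** Reference [4] used $X=10$, $m=5$, $a=0.2$, $b=0.06$ and $\gamma=0.1$. Take $k=1$ and rescale to $\gamma=1$, so that $a=2$, $b=0.6$ and $k=10$.

Direct substitution gives $G<0.775$. The first six terms of $10\,\Sigma$ exceed $-5.73$, $0.66$, $2.00$, $1.82$, $1.21$ and $0.63$, and the remaining terms are positive. Thus $\Sigma>0$. Together with Results 3 and 4(ii), this proves the re-entrance observed at these parameters.

## Conclusions

The three systems behave alike in the simulations of [4], but the toggling condition has a different status in them. For the regulated promoter it is necessary and sufficient for all parameters. Equation (11) gives the mean FPT, and Eq. (16) gives the phase diagram for an initially inactive promoter. That diagram can be doubly re-entrant. For population extinction and membrane detachment, $r=0$ can be a strict local minimum without being the global one.

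The counterexamples are constructed at very strong bias, where the time saved is small, and they do not conflict with the simulated data points of [4]. They concern the "+" start in model (A) and the "−" start in model (B). We have not decided whether the condition is exact for the other initial state in those two models. The largest possible number of transitions in model (C) also remains open.
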